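# Poset games of height two and bounded degree: Graph Chomp is PSPACE-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grier proved that deciding the winner of a poset game is PSPACE-complete at height three, and Hashimoto lowered the height to two. In both reductions an element can have unboundedly many elements above or below it. We prove PSPACE-completeness for posets of height two in which every element has at most two elements below it and at most four above it. More precisely, Graph Chomp is PSPACE-complete on graphs of maximum degree four that become bipartite when one vertex of degree two is deleted. Within that class, maximum degree three is solvable in polynomial time. As a consequence, the Fenner–Fortnow set game is PSPACE-complete for sets of size at most five, which answers a question in Grier's paper.

## 1. Introduction

In a *poset game*, two players alternately choose an element of a finite poset and remove it together with all greater elements. A player who cannot move loses. The *height* of a poset is the number of elements in a longest chain.

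*Graph Chomp* is the poset game on the vertices and edges of a simple graph, ordered by incidence. A move deletes either an edge, or a vertex with all its incident edges. These posets have height at most two.

### Previous results

Grier [5] (see also [2]) proved that deciding the winner of a poset game is PSPACE-complete at height three. He left two questions open: the complexity at height two, and the complexity of the Fenner–Fortnow *set game* [3] for sets of bounded size. In the set game, a move picks a nonempty set from a given family and removes its elements from every set.

The best previous result is due to Hashimoto [6], who proved PSPACE-completeness at height two. His posets are incidence posets of hypergraphs, and the construction uses both a hyperedge of unbounded size and a vertex of unbounded degree.

Graph Chomp was solved on bipartite graphs by Fraenkel and Scheinerman [4]. O'Sullivan [10], building on Khandhawit and Ye [7], determined the winner on graphs whose only cycle is odd. To my knowledge, no hardness result was known for Graph Chomp or for poset games of bounded degree.

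### New results

Let $\mathcal A$ be the class of simple graphs $G$ that are bipartite or have a vertex $z$ of degree two such that $G-z$ is bipartite. In the latter case, deleting one edge at $z$ also makes $G$ bipartite. The class $\mathcal A$ is closed under taking subgraphs.

**Theorem 1.** *Deciding the winner of Graph Chomp is PSPACE-complete on graphs in $\mathcal A$ of maximum degree at most four. On graphs in $\mathcal A$ of maximum degree at most three, it can be done in polynomial time.*

**Corollary 2.** *Deciding the winner is PSPACE-complete for each of the following games.*

1. *Poset games of height two and order dimension at most four, in which every element has at most two elements strictly below it and at most four strictly above it.*
2. *The set game in which every set has at most five elements and every element lies in at most three sets.*
3. *The game in which players alternately delete a vertex of odd degree from an undirected graph of maximum degree at most four.*

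Part 1 strengthens the theorems of Grier and Hashimoto. The bound "two below" is optimal unless P = PSPACE. With at most one element below each element, the poset is a disjoint union of stars, and a star with $j$ upper elements has Grundy value $1+(j\bmod 2)$.

Part 2 answers Grier's second question.

The game in part 3 is the odd/odd vertex deletion game of Nowakowski and Ottaway [9]. We call it the *odd game*. Shelton proved a directed version PSPACE-complete (see [8, Theorem 4]).

Section 2 reduces the odd game on $\mathcal A$ to Graph Chomp. Section 3 shows how to force the second player of the odd game to reply within a prescribed set of vertices. Sections 4–6 use this to simulate quantified Boolean formulas, and Section 7 completes the proofs.

## 2. Graph Chomp and the odd game

Call a vertex *odd* or *even* according to its current degree. Part (b) of the next lemma is in [8], and part (c) is in [4].

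**Lemma 3.** *Let $G=(V,E)$ be bipartite.*

- *(a) If $|E|$ is odd, then $G$ has an odd vertex.*
- *(b) The player to move wins the odd game if and only if $|E|$ is odd.*
- *(c) The player to move loses Graph Chomp if and only if $|V|$ and $|E|$ are both even.*

*Proof.* (a) The degrees on one side of the bipartition sum to $|E|$.

(b) Each move changes the parity of $|E|$. By (a), the player who faces an odd number of edges always has a move.

(c) Every move changes at least one of the two parities. If they are not both even, one move makes them so. Delete an edge if only $|E|$ is odd. Delete an even vertex if only $|V|$ is odd; one exists by the handshake lemma. Delete an odd vertex if both are odd. ∎

Like Hashimoto [6], we work one move away from a class that is solved by parity, so that unwanted moves lose.

**Lemma 4.** *Let $G=(V,E)\in\mathcal A$. If $|V|+|E|$ is odd, the player to move wins Graph Chomp. If $|V|+|E|$ is even, Graph Chomp and the odd game on $G$ have the same winner.*

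*Proof.* Suppose $|V|+|E|$ is odd. If $G$ is bipartite, apply Lemma 3(c). Otherwise let $z$ be a vertex of degree two with $G-z$ bipartite. Delete $z$ if $|V|$ is odd, and delete an edge at $z$ if $|E|$ is odd. The result is bipartite with both parities even, so the move wins.

Suppose $|V|+|E|$ is even. Deleting an edge or an even vertex makes the sum odd, and therefore loses. Deleting an odd vertex keeps the sum even. The claim follows by induction on $|V|$. ∎

## 3. Forcing the replies

A *board* is a properly 2-coloured graph $F$ together with disjoint vertex sets called *teams*. Each team consists of two or three vertices of one colour, and is called a *pair* or a *triple* accordingly. Vertices in no team are *free*.

A free vertex is *lit* when its current degree is odd. A team vertex is *lit* when its current degree is even. All other vertices are *dark*. Thus deleting a vertex toggles each of its neighbours between lit and dark. We require that initially:

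- free vertices have degree at most four, and team vertices have degree at most three;
- the lit vertices are exactly the two vertices of one pair, the *start pair*.

The *team game* on a board is played in rounds. In each round, Attacker deletes a lit vertex $v$, and then Defender deletes a vertex that is now lit. Her vertex must belong to the team of $v$ if $v$ is in a team, and must be free if $v$ is free. A player who cannot move loses.

**Lemma 5.** *From a board one can construct, in polynomial time, a graph $G\in\mathcal A$ of maximum degree at most four such that the first player wins the odd game on $G$ if and only if Attacker wins the team game.*

*Proof.* **Construction.** Let the colours be 0 and 1, let the teams be $T_1,\dots,T_k$, and put $M=2k+1$. Add the following to $F$.

- For each $j$, add a *guard* $g_j$ adjacent to all of $T_j$. Give it the colour opposite to that of $T_j$.
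- Add two paths $A_0A_1\dots A_M$ and $B_0B_1\dots B_M$, and the edge $A_0B_0$. Give $A_i$ and $B_i$ the colour $i\bmod 2$.
- For each $j$, choose $i(j)\in\{2j,2j+1\}$ congruent modulo 2 to the colour of $g_j$. Add a vertex $f_j$ of the other colour, adjacent to $g_j$, $A_{i(j)}$ and $B_{i(j)}$.

Call the added vertices the *core*. All degrees are at most four, and a vertex of $F$ is now odd exactly when it is lit. There are two lit vertices, so the number of odd core vertices is even.

Group the odd core vertices in twos. Join each two by a new *padding path* with $2M+7$ or $2M+8$ internal vertices, whichever respects the colouring. This gives $G$. Its maximum degree is at most four, and its only odd vertices are those of the start pair.

The only monochromatic edge is $A_0B_0$, and $A_0$ has degree two, so $G\in\mathcal A$. The degrees of the vertices of colour 1 sum to $|E(G)|-1$, and zero or two of these degrees are odd. Hence $|E(G)|$ is odd, and the first player always faces an odd number of edges. By Lemma 3(b), he wins if the graph ever becomes bipartite. In particular, **he wins if either player deletes $A_0$ or $B_0$**.

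**Levels.** Assign level $i$ to $A_i$ and $B_i$, level $i(j)+1$ to $f_j$, and level $i(j)+2$ to $g_j$. Every edge between core vertices, except $A_0B_0$, joins consecutive levels. For a core vertex $v$ of positive level, let $D(v)$ be its set of core neighbours one level down:

$$D(A_i)=\{A_{i-1}\},\quad D(B_i)=\{B_{i-1}\},\quad D(f_j)=\{A_{i(j)},B_{i(j)}\},\quad D(g_j)=\{f_j\}.$$

These sets are nonempty and pairwise distinct. They contain no guards, so their members have no neighbours in $F$.

A position has an *alarm* if, for some $\ell$, all core vertices of level at most $\ell$ are present and at least one of them is odd. The least such $\ell$ is the *level of the alarm*.

**Claim.** *If the first player is to move, there is an alarm, and no internal vertex of a padding path has been deleted, then he wins.*

His strategy is to delete an odd core vertex $v$ at the level $\ell$ of the alarm. We show that each round either deletes $A_0$ or $B_0$, or ends with an alarm of lower level. Since levels are at most $M+2$, this process takes at most $2M+6$ moves.

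If $\ell=0$, he has deleted $A_0$ or $B_0$. Otherwise, after his move the odd core vertices below level $\ell$ are exactly those of $D(v)$. Let $w$ be the reply.

- If $w$ is a core vertex of level below $\ell$, then $w\in D(v)$. Either $w$ has level 0, or the vertices of $D(w)$ become odd and there is an alarm of level at most $\ell-2$.
- If $w$ is a core vertex of level $\ell$, then the vertices of the nonempty set $D(v)\triangle D(w)$ are odd. There is an alarm of level at most $\ell-1$.
- If $w$ is a core vertex of higher level or a vertex of $F$, it has no neighbour in $D(v)$. Again there is an alarm of level at most $\ell-1$.
- If $w$ is internal to a padding path, the same conclusion holds unless $w$ is adjacent to an end $y\in D(v)$ of that path. This exception cannot occur. An internal vertex can be deleted only after one of its neighbours. Since $y$ is present, the deletions would have had to traverse the whole path from its other end, which takes at least $2M+7$ moves.

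This proves the claim.

**Simulation.** Call a position *regular* if the first player is to move, only vertices of $F$ have been deleted, and all guards are even. The initial position is regular. In a regular position, the available moves are exactly the lit vertices of $F$, and a legal round of the team game leads to another regular position. So a winning strategy for Defender wins the odd game for the second player.

Conversely, suppose Attacker has a winning strategy. The first player follows it as long as the replies are legal in the team game. Eventually the second player either has no move or makes one of the following replies.

- She deletes a vertex of $F$ in violation of the team rule. Then some guard is odd and the whole core is present.
- She deletes the guard $g_j$ that has just become odd. Then $f_j$ is odd and all other core vertices are present.

Both replies create an alarm, so the first player wins by the claim. ∎

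## 4. The board of a quantified formula

Let $\Phi=Q_1x_1\cdots Q_Nx_N\,\varphi$, where $N\ge1$ and $\varphi$ is built from literals using binary $\wedge$ and $\vee$. Deciding whether $\Phi$ is true is PSPACE-complete [12]. By conjoining the clauses $x_i\vee\neg x_i$, we may assume that every literal occurs in $\varphi$. We build a board on which Defender wins exactly when $\Phi$ is true.

### 4.1 Conventions

A team named $v$ has vertices $v_1,v_2$, and also $v_3$ if it is a triple. To *match* teams $v$ and $v'$ of equal size is to add all edges $v_iv'_i$.

A gadget has designated *input pairs* and *output vertices*. A *link* consists of the two edges from an output vertex of one gadget to an input pair of another. Deleting the output vertex toggles both vertices of the pair, if they are still present. We then say that the input is *signalled*.

### 4.2 Simple gadgets

- A **relay** is a single pair. The pair is the input, and its first vertex is the output.
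- A **split** is a single pair. The pair is the input, and both its vertices are outputs.
- A **merge** consists of two matched pairs. The first pair is the input and will receive two links. The first vertex of the second pair is the output.

A *selector* has free vertices $s_0,s_1,s_2,s_3$, an input pair $o$, a *monitor* pair $n$, and two matched triples $h$ and $c$. Its other edges are

$$o_1s_0,\ o_1s_1,\ o_2s_2,\ o_2s_3,\qquad n_1s_0,\ n_2s_1,\ n_2s_2,\ n_2s_3,$$

and $s_ih_j$ for all distinct $i,j\in\{1,2,3\}$. Each $s$-vertex has exactly one neighbour in $o$ and exactly one in $n$.

- A **choice** gadget is a selector with outputs $c_1$ and $c_2$.

### 4.3 The memory gadget

A memory gadget has a *main input*, a *test input* and one output. It is designed so that Attacker wins by reaching the test input of an untouched gadget, whereas the test is harmless once he has passed from the main input to the output. It consists of a synchronizer and a register.

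**The synchronizer.** An *arm* is the union of the three 4-cycles

$$(w,m,\alpha,\beta),\qquad (m,Z,m',\gamma),\qquad (w',m',\alpha',\beta').$$

Its *entries* are $w$ and $w'$, and its *exit* is $Z$. Exchanging primed and unprimed vertices is an automorphism that fixes $Z$ and $\gamma$.

Take two disjoint arms. Name the entries of the first $p,p'$ and its exit $X$. Name the entries of the second $q,q'$ and its exit $Y$. Add a pair $t$, two vertices $r,u$, and the 4-cycles

$$(t_1,p,q,r),\qquad (r,q',p',u).$$

All these vertices except $t_1,t_2$ are free.

```
      an arm                    the two added cycles

  β --- w                         p --- t1
  |     |                         |     |
  α --- m --- Z                   q --- r --- q'
        |     |                         |     |
        γ --- m' --- w'                 u --- p'
              |      |
              α' --- β'
```

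**The register.** Take a selector, with its triple $c$, and four further triples $a,b,d,e$. Match $a$ with $c$, $c$ with $d$, $d$ with $b$, and $d$ with $e$. Add the two edges

$$a_1b_1,\qquad a_2b_3.$$

Join the synchronizer to the register by the four edges

$$Xa_1,\quad Xa_2,\quad Yb_1,\quad Yb_3.$$

The main input is $t$, the test input is $o$, and the output is $e_1$.

Every gadget is bipartite. For the memory gadget, give one colour to $p,p',r,X,b,c,e$ and the $s$-vertices. Give the other colour to $t,q,q',u,Y,a,d,h,o,n$, and extend the colouring along the arms.

### 4.4 Assembly

The variables are laid out in sequence, as in the standard reduction to Geography [11].

1. For each variable $x_i$, take a merge $J_i$ and a gadget $C_i$. The gadget $C_i$ is a split if $Q_i=\forall$ and a choice gadget if $Q_i=\exists$.
2. Take one memory gadget for each occurrence of a literal in $\varphi$. For each literal, arrange its memory gadgets in a nonempty *chain*, linking each output to the next main input.
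3. Link the two outputs of $C_i$ to the beginnings of the chains of $x_i$ and $\neg x_i$, respectively. Link the ends of both chains to $J_i$. For $i<N$, link $J_i$ to $C_{i+1}$.
4. Take a split for each $\wedge$ and a choice gadget for each $\vee$ in $\varphi$. The *input of a subformula* is the input of the gadget for its top connective. For an occurrence of a literal, it is the test input of the corresponding memory gadget. Link the two outputs of each connective to the inputs of its two subformulas, respectively, and link $J_N$ to the input of $\varphi$.
5. Properly 2-colour each gadget. Whenever a link joins vertices of equal colour, replace it by two links through a new relay of the opposite colour.

The resulting graph is properly 2-coloured. Every free vertex has degree two or four. The input pair of $C_1$ receives no link, and its two vertices have degree two. Every other team vertex has degree one or three.

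We therefore have a board, of size linear in that of $\Phi$, whose start pair is the input of $C_1$. We regard this input as having been signalled at the start.

## 5. If Φ is true, Defender wins

Defender will always reply in the gadget in which Attacker has just moved. The two vertices of an input pair are deleted in the same round, so their deletion has no net effect on an output vertex linked to them. A round in one gadget therefore affects other gadgets only by signalling their inputs.

We may thus analyse each gadget separately, with signals arriving between rounds. A gadget has no lit vertex until one of its inputs is signalled.

### 5.1 Closed pairings

Consider a gadget, or a register whose two adjacent exits have been deleted. Let $\Gamma(v)$ be the set of remaining neighbours of $v$ inside it. A *closed pairing* is a family of disjoint two-element sets of remaining vertices, called *couples*, such that:

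- **(P1)** The vertices of a couple are nonadjacent, and are either both free or in the same team.
- **(P2)** The set of lit vertices is a union of couples.
- **(P3)** For each couple $\{v,v'\}$, the set $\Gamma(v)\triangle\Gamma(v')$ is a union of couples.

Given a closed pairing, Defender answers each move by deleting the other vertex of its couple. This is legal by (P1) and (P2). By (P3), the remaining couples again form a closed pairing. A signal also preserves the conditions, provided the signalled pair is a couple or has already been deleted. So Defender can always reply, and only vertices in couples are ever deleted.

In a relay, split or merge, the pairs themselves form a closed pairing.

For $\{i,j,k\}=\{1,2,3\}$, the *pairing of type $i$* on a selector or register has the couples

$$o,\quad n,\quad \{s_0,s_i\},\quad \{s_j,s_k\},\quad\text{and }\{v_j,v_k\}\text{ for each triple }v.$$

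In a selector it satisfies (P1). It also satisfies (P3):

| Couple | Symmetric difference of neighbourhoods |
|---|---|
| $o$ or $n$ | $\{s_0,s_1,s_2,s_3\}$ |
| $\{s_0,s_i\}$ or $\{s_j,s_k\}$ | $\{h_j,h_k\}$, possibly together with $o$, $n$ or both |
| $\{h_j,h_k\}$ | $\{s_j,s_k,c_j,c_k\}$ |
| $\{c_j,c_k\}$ | $\{h_j,h_k\}$ |

When a choice gadget is signalled, its lit vertices are those of $o$, so all three types are closed pairings. Type $i$ never deletes $c_i$. This proves the following.

**Lemma 6.** *When a choice gadget is signalled, Defender can name either output and then answer every move in the gadget so that the other output is never deleted.*

### 5.2 Defending a memory gadget

**Lemma 7.** *Suppose no register vertex is deleted while $X$ and $Y$ are present. Then Defender can answer every move in the synchronizer within the synchronizer, so that $X$ and $Y$ are deleted in the same round or not at all.*

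*Proof.* We consider only rounds played in the synchronizer. The first deletes $t_1,t_2$ and lights $p,r$. The rest of the strategy has three phases.

*Opening.* If Attacker deletes $p$, then $q$ becomes lit and Defender deletes it. This makes $r$ dark.

If Attacker instead deletes $r$, then $u$ becomes lit and Defender deletes it. The lit vertices are now $p,q,p',q'$, and the only edges among them are $pq$ and $p'q'$. Defender answers the next move so that the round deletes either $\{p,q'\}$ or $\{p',q\}$. The other two entries become dark.

In every case, each arm has now lost one entry and nothing else. Using the automorphism of the arm, call the deleted entry $w$ in both arms. The lit vertices are exactly $m$ and $\beta$ in each arm.

*Copying.* Defender now copies each move in the other arm. This phase ends with the first round that deletes the two exits or the two copies of $m'$.

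Before that round, the phase deletes only copies of $m,\alpha,\beta,\gamma$. None of these is adjacent to $w',\alpha',\beta',r$ or $u$, so those vertices stay dark if present. Moreover, none of $m,\alpha,\beta,\gamma,m'$ or the exit has a neighbour in the other arm. Hence the arms have the same lit vertices at the start of each round, and copying is legal.

Suppose the phase ends with the deletion of the copies of $m'$. The vertex $m'$ can only have been lit by the deletion of $\gamma$, and $\gamma$ only by the deletion of $m$. So each exit has lost both of its neighbours in the synchronizer. The exits are then dark, and by hypothesis they remain dark.

*Endgame.* However the copying ends, the remaining synchronizer vertices other than the exits form a bipartite graph $R$. All vertices of $R$ are free, and no edge leaves $R$.

The edges of $R$ are the surviving edges of the eight 4-cycles of the synchronizer. Of the original 32 edges, the deletion of $t_1$ removed two. Each deletion of a free vertex removed an odd number of them; this includes the exits, which had exactly two other edges. An even number of free vertices have been deleted, so $R$ has an even number of edges.

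After any move by Attacker in $R$, the number of its edges is odd. By Lemma 3(a), Defender has a lit free vertex to delete in $R$, and this makes the number even again. ∎

**Lemma 8.** *Defender can answer every move in a memory gadget within that gadget, provided its test input is not signalled before its output is deleted.*

*Proof.* In the synchronizer she uses Lemma 7. While $X$ and $Y$ are present, no register vertex becomes lit, so the hypothesis of that lemma holds.

If $X$ and $Y$ are deleted, the register is separated from the synchronizer, and its lit vertices are $a_1,a_2,b_1,b_3$. Defender answers the first move in the register with the other lit vertex of the same triple. There are two cases.

- The round deletes $a_1,a_2$. Then $b_1,b_3$ become dark, and the lit vertices are exactly $c_1,c_2$. She adopts the remaining couples of the pairing of type 3.
- The round deletes $b_1,b_3$. Then $a_1,a_2$ become dark, and the lit vertices are exactly $d_1,d_3$. She adopts the remaining couples of the pairing of type 2.

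In both cases the edges $a_1b_1$ and $a_2b_3$ are gone. Every remaining register edge outside the selector belongs to a matching between triples. Such a matching contributes a whole couple or nothing to each symmetric difference in (P3). Hence the pairing is closed.

The output $e_1$ is still present at this point, so any test signal arrives later. Since $o$ is a couple, that signal preserves the closed pairing. ∎

### 5.3 The global strategy

Assume $\Phi$ is true, and fix a winning strategy for its existential player. Defender uses the local strategies above, with choices made as follows.

Call a chain *complete* when its last output has been deleted. When the first of the two chains of $x_i$ becomes complete, assign $x_i$ the value that makes the literal of that chain true.

Call a signal to a test input *premature* if the output of that memory gadget is still present. Consider the play up to the first premature signal, if there is one. During this time, a memory gadget loses its output only after its main input has been signalled. Consequently:

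- every memory gadget in a complete chain has lost its output;
- $C_i$ is signalled only after $x_1,\dots,x_{i-1}$ have values;
- the input of $\varphi$ is signalled only after all variables have values.

When an existential $C_i$ is signalled, Defender uses Lemma 6 to allow only the output prescribed by the existential strategy. Thus $x_i$ can receive only the prescribed value. If the input of $\varphi$ is ever signalled, the assignment therefore satisfies $\varphi$.

When the gadget of a true disjunction is signalled, she allows only an output leading to a true subformula. Both subformulas of a true conjunction are true. By induction down the formula, only inputs of true subformulas are signalled.

In particular, a test input is signalled only if its literal is true. The chain of that literal is complete, so the signal is not premature. Hence no premature signal ever occurs, and Defender can always reply. The game is finite, so she wins.

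## 6. If Φ is false, Attacker wins

If a team has exactly two lit vertices, Attacker can *fire* it: he deletes one, and Defender must delete the other. If a team has exactly one lit vertex, he deletes it and wins. Both statements hold because a team is an independent set.

Attacker will play in a monitor pair only to win immediately, so all monitor pairs stay intact until then. If, after some round, a selector has lost an odd number of $s$-vertices, then exactly one vertex of its monitor is lit, and he wins. We may therefore assume that Defender obeys the following rule.

> **(R)** She answers the deletion of an $s$-vertex with an $s$-vertex of the same selector, and never deletes an $s$-vertex otherwise.

We also assume that she has a reply to each move described below, since otherwise Attacker has already won.

Attacker follows a path of links, visiting one gadget at a time and no gadget twice. He maintains this invariant between visits:

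> The input at which he arrives is lit. No unvisited gadget has lost a vertex. No free vertex of any synchronizer is lit.

In an unvisited gadget, only signalled input pairs can be lit. His path will use exactly one of the two chains leading to each merge, so the input of a merge is signalled exactly once.

**Relay, split or merge.** He fires the pair, or the two pairs in order. This deletes all outputs.

**Selector.** He fires $o$, which lights all four $s$-vertices, and then deletes $s_0$. By (R), Defender deletes some $s_i$ with $i\in\{1,2,3\}$. Exactly two vertices of $h$ are now lit. He fires $h$, and exactly two vertices of $c$ become lit.

**Choice gadget.** He plays the selector as above and fires $c$. At least one of the outputs $c_1,c_2$ is deleted.

**Memory gadget, entered at the main input.** He fires $t$ and deletes $p$. By the invariant and (R), Defender must answer his moves on free vertices of this synchronizer within the same synchronizer. Name the vertices of the first arm so that $w=p$. The lit vertices of the gadget are now $q,r$ and the vertices $m,\beta$ of the first arm.

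- If Defender deletes $m$, then $X$ becomes lit and Attacker deletes it.
- Otherwise she deletes $q$, $r$ or $\beta$. None of these is adjacent to $m$ or $m'$ in the first arm. Attacker deletes $m$, which lights $X$. The remaining neighbours $m',a_1,a_2$ of $X$ are dark, so Defender cannot make $X$ dark. If she does not delete $X$, he deletes it next.

He then keeps deleting lit free vertices of the synchronizer until there are none at the start of a round.

No register vertex has been deleted so far. The lit vertices of $a$ are $a_1,a_2$, and the triples $c,d,e$ are dark. He fires $a,c,d,e$ in that order, each time deleting the vertices with indices 1 and 2. This deletes the output $e_1$. Since $X$ is gone and no vertex of $b$ is deleted, these firings light no synchronizer vertex. The invariant is preserved.

**Unvisited memory gadget, entered at the test input.** Here he wins. He plays the selector and fires $c$. This lights the two corresponding vertices in each of $a$ and $d$.

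- Suppose the deleted vertices were $\{c_1,c_3\}$ or $\{c_2,c_3\}$. He fires $a$. Exactly one of $a_1,a_2$ is deleted, so $b$ has exactly one lit vertex, and he wins.
- Suppose they were $\{c_1,c_2\}$. He fires $d$ and then $b$, deleting $b_1,b_2$. This makes $a_1$ dark and leaves $a_2$ lit. So $a$ has exactly one lit vertex, and he wins.

**The global strategy.** Assume $\Phi$ is false, and fix a winning strategy for its universal player. For $i=1,\dots,N$, Attacker passes through $C_i$. If $x_i$ is universal, he gives it the value prescribed by that strategy. If $x_i$ is existential, he gives it a value whose output in $C_i$ has been deleted. He then passes through the chain of the true literal and through $J_i$.

The resulting assignment falsifies $\varphi$. He now descends through false subformulas. At a conjunction both outputs are deleted, and he continues to a false subformula. At a disjunction both subformulas are false, and he continues along a deleted output.

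He eventually reaches the test input of a memory gadget belonging to a false literal. He has not visited that gadget, so he wins.

## 7. Completing the proofs

### Proof of Theorem 1

**Degree four.** Each move removes at least one element, so a depth-first search of the game tree uses polynomial space.

For hardness, build the board of $\Phi$ as in Section 4 and apply Lemma 5. If necessary, add an isolated vertex to make $|V|+|E|$ even; this does not affect the odd game. The resulting graph $G$ is computed in polynomial time, lies in $\mathcal A$, and has maximum degree at most four. By Sections 5 and 6, Lemma 5 and Lemma 4, the following are equivalent:

1. $\Phi$ is false.
2. Attacker wins the team game.
3. The first player wins the odd game on $G$.
4. The first player wins Graph Chomp on $G$.

Since PSPACE is closed under complement, this proves PSPACE-hardness.

**Degree three.** Let $G\in\mathcal A$ have maximum degree at most three. By Lemma 4, it suffices to solve the odd game on $G$. Lemma 3(b) does so if $G$ is bipartite. Otherwise, find a vertex $z$ of degree two with $G-z$ bipartite, and an odd cycle $C$. Necessarily $z\in C$.

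- If every vertex of $C$ has degree two, then $C$ is a component in which no move is possible. The rest of $G$ is bipartite, and Lemma 3(b) applies to it.
- If $C$ has a vertex of degree three and $|E|$ is odd, walk along $C$ from $z$ to the first such vertex. Every cycle through $z$ contains this vertex. Deleting it leaves a bipartite graph with an even number of edges, so the first player wins.
- In the remaining case $|E|$ is even. Every move leads to a graph with an odd number of edges, which the preceding cases solve. Try all moves. ∎

### Proof of Corollary 2

All three games are in PSPACE by game-tree search. Hardness in part 3 is contained in the equivalences above.

**Part 1.** The incidence poset of $G$ has height two. Each edge has two elements below it, and each vertex has at most four above it.

It remains to bound the dimension. The bound follows from 3-colourability (compare [1]), and we give the short argument. Let $U,V',W$ be the classes of a proper 3-colouring of $G$. Fix a linear order on each class, and write a bar for its reverse. Consider these four orders on the vertices, each listed from top to bottom:

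$$U\,\overline{V'}\,W,\qquad \overline U\,\overline W\,V',\qquad V'\,\overline W\,U,\qquad W\,\overline{V'}\,U.$$

Each class is on top in some order. Also, for any two distinct classes, the first lies above the second in one order with its forward orientation and in another with its reverse. An edge has at most one end in each class. It follows that if $S$ is an edge or a single vertex and $v\notin S$, then $v$ lies above all vertices of $S$ in one of the orders.

In each order, insert every edge above its higher end and below the next vertex. This gives four linear extensions of the incidence poset. If $y\not\le y'$ in the poset, some vertex of $y$ is not a vertex of $y'$, so $y$ lies above $y'$ in one extension. The poset is therefore the intersection of the four extensions.

**Part 2.** As in [3, 5], associate with each poset element $y$ the set $S_y=\{y':y'\ge y\}$. During play, $S_y$ is nonempty exactly when $y$ is present, and picking $S_y$ has the same effect as playing $y$. For the posets of part 1, each set has at most five elements and each element lies in at most three sets. ∎

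### Remaining questions

The degree bound in Theorem 1 is sharp within $\mathcal A$, unless P = PSPACE. The argument does not settle Graph Chomp on arbitrary graphs of maximum degree three or on planar graphs. It also does not settle the set game with size bounds two, three or four.

## References

1. G. Agnarsson, S. Felsner and W. T. Trotter. The maximum number of edges in a graph of bounded dimension, with applications to ring theory. *Discrete Mathematics* 201 (1999), 5–19.
2. S. Fenner, D. Grier, R. Gurjar, A. Korwar and T. Thierauf. The complexity of poset games. *Journal of Graph Algorithms and Applications* 26 (2022), 1–14.
3. L. Fortnow. A simple PSPACE-complete problem. *Computational Complexity* blog, November 2012.
4. A. S. Fraenkel and E. R. Scheinerman. A deletion game on hypergraphs. *Discrete Applied Mathematics* 30 (1991), 155–162.
5. D. Grier. Deciding the winner of an arbitrary finite poset game is PSPACE-complete. *ICALP 2013*, LNCS 7965, 497–503. arXiv:1209.1750.
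6. K. Hashimoto. The two-level poset game is PSPACE-complete. arXiv:2610.19558, 2026.
7. T. Khandhawit and L. Ye. Chomp on graphs and subsets. arXiv:1101.2718, 2011.
8. O. Krüger. Analysis of odd/odd vertex removal games on special graphs. arXiv:1304.7997, 2013.
9. R. J. Nowakowski and P. Ottaway. Vertex deletion games with parity rules. *Integers* 5(2) (2005), A15.
10. C. O'Sullivan. A vertex and edge deletion game on graphs. *Integers* 18 (2018), G03. arXiv:1709.01354.
11. T. J. Schaefer. On the complexity of some two-person perfect-information games. *Journal of Computer and System Sciences* 16 (1978), 185–225.
12. L. J. Stockmeyer and A. R. Meyer. Word problems requiring exponential time. *STOC 1973*, 1–9.
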